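\documentclass[11pt]{amsart}

\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}{Theorem}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Def}[Thm]{Definition}
\newtheorem{Lm}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{remark}
\newtheorem{Rem}[Thm]{Remark}
\newtheorem{Exp}[Thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Out}{Out}
\def\<{\langle}
\def\>{\rangle}
\def\Z{\mathbb Z}
\def\RR{\mathbb R}
\def\Co{\mathbb C}
\def\F{\mathbb F}
\def\a{\alpha}
\def\b{\beta}
\def\d{\delta}
\def\eps{\varepsilon}
\def\B{\mathbf B}
\def\bH{\mathbf H}
\def\W{\mathring W}
\def\Wd{\widetilde W}
\def\Rring{\mathring R}
\def\Qring{\mathring Q}
\def\Pring{\mathring P}
\def\mfu{\mathfrak u}
\def\mfv{\mathfrak v}
\def\mfc{\mathfrak c}

\begin{document}

\title[Double affine Hecke algebras and congruence group actions]{A short construction of the congruence group actions on double affine Hecke algebras}
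\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Ion and Sahi proved that every double affine Artin group and Hecke algebra carries a faithful action of a finite index subgroup of the three-strand braid group, which induces an outer action of a congruence group. We give a short proof that treats all affine root systems and all reductive data together.

The Artin group consists of the lifts of the double affine Weyl group to the universal cover of an arrangement complement in a real Heisenberg group. The congruence group acts linearly on this complement. Its preimage in the universal cover of $\SL(2,\RR)$ lifts as well, because all of $\SL(2,\RR)$ preserves the part of the arrangement that passes through the origin. No relation has to be checked for any automorphism.
\end{abstract}

\maketitle

\section{Introduction}

\subsection{}
The modular symmetry of double affine Hecke algebras was discovered by Cherednik, who constructed it for untwisted simply connected data \cite[Theorem 4.3]{Che}. Ion and Sahi obtained it for untwisted adjoint data in \cite{ISTri}. The main theorem of their memoir \cite[Theorems 2 and 3, \S11]{IS} extends it to twisted root systems and to arbitrary reductive data, with a congruence group in place of $\SL(2,\Z)$.

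Their proof, the only one we know in this generality, is algebraic. It reduces van der Lek's presentation and converts it into three families of Coxeter-type presentations. It then verifies that two explicit substitutions are automorphisms, and establishes the braid relation between them separately for each twist number. Further computations extend the action to simply connected data, from which the remaining cases are deduced \cite[\S\S4--6, 9--10, Appendix A]{IS}. Here we replace these steps by an argument with covering spaces.

\subsection{Main results}
Let $R$ be the root system of an affine Lie algebra of twist number $r\in\{1,2,3\}$. Let $\Gamma=\Gamma_1(r)$, except in type $A_{2n}^{(2)}$, where we use the conjugate $\Gamma_1(2)'$ of $\Gamma_1(2)$, as in \cite[\S6]{IS}. For $K\leq\SL(2,\Z)$, let $\widetilde K$ be the preimage of $K$ in the universal cover of $\SL(2,\RR)$. Thus $\widetilde K$ is a subgroup of the Artin group of type $A_2$, and $\widetilde\Gamma$ is the Artin group of type $A_2$, $B_2$, $G_2$ for $r=1,2,3$ (see \S\ref{sec: ranktwo}).

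The other objects in the statements are defined in \S\ref{sec: notation}, \S\ref{sec: data} and \S\ref{sec: hecke}. The integer $N$ depends only on $R$, and $w_\circ$ is the longest element of the finite Weyl group.

\begin{thm}\label{main1}
Let $\B$ be the double affine Artin group of a double reductive datum of type $R$. There are a group $K$, with $\Gamma(2N)\leq K\leq\Gamma$, and an action of $\widetilde K$ on $\B$ by automorphisms such that
\begin{enumerate}[label={\roman*)}]
\item the action is faithful, and it is trivial on the finite Artin group and on the central part of $\B$;
\item it induces a morphism $K\to\Out(\B)$, whose kernel is $K\cap\{\pm I_2\}$ if $w_\circ=-1$ and is trivial otherwise;
\item $K=\Gamma$ for adjoint data and for extended data.
\end{enumerate}
\end{thm}

\begin{thm}\label{main2}
The action of $\widetilde K$ passes to the generic Hecke algebra $\bH$ of $\B$. It permutes the Hecke parameters, and the preimage of $\Gamma(2N)$ fixes them. Statements i) and ii) hold with $\bH$ in place of $\B$.
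\end{thm}

In particular, both $\B$ and $\bH$ carry a faithful outer action of a congruence subgroup of $\SL(2,\Z)$ or $\PSL(2,\Z)$. The Coxeter-type presentations and the classification of involutions in \cite{IS} are separate results, which we neither use nor reprove.

\subsection{Structure of the proofs}
There are two steps. Proposition \ref{prop: presentation} identifies $\B$ with a group of homeomorphisms of the universal cover of a space $E$. Proposition \ref{prop: lift} lifts the linear action of $\Gamma$ on $E$ to an action of $\widetilde\Gamma$ on the cover. The automorphisms are the conjugations by these lifts. Both steps use only the list of real roots, standard facts on alcoves, and elementary topology. For Theorem \ref{main2} we also quote the Poincar\'e--Birkhoff--Witt theorem.

The topological point of view has a long history. For adjoint data, Proposition \ref{prop: presentation} is a theorem of van der Lek \cite[Ch.~III, Theorem 2.5]{vdL}. We prove it for all data by crossing walls, in the tradition of \cite{Del,vdL,Bro}. The space $E$ is due to Ion \cite{Ion}, who obtained the duality involution by exchanging its two sets of coordinates; the form used here appears in \cite[\S3.6]{IR2}. The projective modular action is explained topologically in rank one by Cherednik and Ostrik \cite{CO}. For $\mathrm{GL}_n$, Ion and Roller \cite[Theorem G]{IR1} obtain it from mapping classes of the torus that fix a disc, and this is the closest precedent for our construction. We also recall an announcement by K.~Saito and Y.~Saito of a centrally extended modular action on elliptic Artin groups, of which we have not seen a written account.

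That the \emph{outer} action has a topological origin for adjoint data is noted in the introduction of \cite{IS}. What we add is a uniform construction of the braid group action itself, for all lattices, with a direct proof of faithfulness. The device behind it is a version of Deligne's tangential base point \cite[\S15]{DelTan}.

\subsection{Structure of the paper}
Notation and definitions are collected in \S\ref{sec: notation} and \S\ref{sec: data}. The topological description of $\B$ is established in \S\ref{sec: topology}. Theorem \ref{main1} is proved in \S\ref{sec: auto} and Theorem \ref{main2} in \S\ref{sec: hecke}.

\section{Notation and conventions}\label{sec: notation}

\subsection{}\label{sec: roots}
From now on $R$ denotes the set of real roots, with basis $\a_0,\dots,\a_n$ and null root $\d$. Let $\Rring$ be the finite root system with basis $\a_1,\dots,\a_n$, and let $V$ be its real span. We write $\W$, $\Qring$, $\Qring^\vee$, $\Pring$, $\Pring^\vee$ for its Weyl group and its root, coroot, weight and coweight lattices. The Weyl group of $R$ is $W=\W\ltimes M$, with simple reflections $s_0,\dots,s_n$. In the normalization of \cite[Ch.~6]{Kac} there are three cases. The subscripts $s$ and $\ell$ refer to short and long roots.
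\begin{enumerate}[label={\alph*)}]
\item If $r=1$, the long roots have square length $2$, $R=\Rring+\Z\d$, and $M=\Qring^\vee$.
\item If $r>1$ and $R\neq A_{2n}^{(2)}$, the square lengths are $2$ and $2r$, $R=(\Rring_s+\Z\d)\cup(\Rring_\ell+r\Z\d)$, and $M=\Qring$.
\item If $R=A_{2n}^{(2)}$, then $\Rring_s=\{\pm e_i\pm e_j\}_{i\neq j}$ and $\Rring_\ell=\{\pm2e_i\}$ for an orthonormal basis $e_i$. The roots are those in b) together with $\pm e_i+(\Z+\frac12)\d$, and $M=\Qring^\vee=\bigoplus\Z e_i$.
\end{enumerate}
Let $P=\{v\in V\mid (v,R)\subseteq\Z\}$, where $(v,\d)=0$. In each case $M$ is spanned by $V$-components of roots, and we have
\begin{equation}\label{eq: MP}
M\subseteq\Qring^\vee\subseteq P,\qquad (P,M)\subseteq\Z.
\end{equation}
We define $N$ as the least positive multiple of $r$ with $NP\subseteq M$.

\subsection{}
Elements of $\SL(2,\RR)$ are written $\gamma=\left[\begin{smallmatrix}a&b\\c&d\end{smallmatrix}\right]$. The principal congruence subgroup of level $k$ is $\Gamma(k)$. The group $\Gamma_1(r)\leq\SL(2,\Z)$ is defined by $a\equiv d\equiv1$ and $c\equiv0$ modulo $r$. The group $\Gamma_1(2)'$ is the stabilizer of the vector $(1,1)$ modulo $2$. For its elements, $ac$ and $bd$ are even.

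\subsection{}\label{sec: ranktwo}
The following identification of $\widetilde\Gamma$ is not used in the proofs. The preimage of $\SL(2,\Z)$ is the Artin group of type $A_2$, with generators $\mfu_1,\mfu_2$ lying over $\left[\begin{smallmatrix}1&-1\\0&1\end{smallmatrix}\right]$, $\left[\begin{smallmatrix}1&0\\1&1\end{smallmatrix}\right]$ \cite[\S10]{Mil}. The element $\mfc=(\mfu_1\mfu_2)^3$ lies over $-I_2$ and generates the kernel of the map to $\PSL(2,\Z)$.

Let $r=2,3$ and $\mfv=\mfu_1\mfu_2^r$. The image of $\Gamma_1(r)$ in $\PSL(2,\Z)$ is the free product $\Z*\Z/r\Z$ generated by the images of $\mfu_1$ and $\mfv$. Indeed, these pair the sides of its classical fundamental domain $-1\leq\operatorname{Re}\tau\leq0$, $|r\tau+1|\geq1$, $|r\tau+r-1|\geq1$. Comparing exponent sums gives $\mfv^r=\mfc^{r-1}$, and this element generates $\<\mfc\>\cap\widetilde\Gamma_1(r)$. Hence $\widetilde\Gamma_1(r)$ is generated by $\mfu_1$ and $\mfv$, subject only to the centrality of $\mfv^r$. This is the braid relation $(\mfu_1\mfu_2^r)^r=(\mfu_2^r\mfu_1)^r$ of type $B_2$ or $G_2$.

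\section{Reductive group data}\label{sec: data}

\subsection{}
Let $V_X=V\oplus V_X^c$ and $V_Y=V\oplus V_Y^c$ be finite-dimensional real vector spaces, with $\W$ acting trivially on the second summands. The $V$-component of a vector $x$ is denoted by $x_s$. Fix a pairing $V_X\times V_Y\to\RR$ that is the orthogonal sum of the scalar product on $V$ and an arbitrary pairing of $V_X^c$ with $V_Y^c$. For a root $\a=v+k\d$ and for $x\in V_X$, $y\in V_Y$ put
\[
(x,\a)=(x_s,v),\qquad \a(y)=(y_s,v)+k.
\]
The zero sets of the affine functions $\a(y)$ divide $V_Y$ into alcoves.

\begin{Def}
A double reductive datum of type $R$ consists of spaces as above, $\W$-stable full lattices $X\subset V_X$ and $Y\subset V_Y$, and an integer $m\geq1$, such that
\[
\Qring^\vee\subseteq X,\qquad M\subseteq Y,\qquad (X,R)\subseteq\Z,\qquad (X,Y)\subseteq\tfrac1m\Z,
\]
and the translations by $Y$ permute the functions $\a\in R$.
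\end{Def}

In cases a) and b) these are the data of \cite{Hai} and \cite[\S9]{IS}. In the notation of the latter, our $X$, $Y$, $\Rring$, $M$ are $X^\vee$, $Y^\vee$, $R_1$, $Q_2^\vee$. We do not require the lattices to split into semisimple and central summands, so $\mathrm{GL}_n$ is included. Note that the $V$-components of $X$ and $Y$ lie in $P$.

The \emph{adjoint} datum is $X=\Qring^\vee$, $Y=M$, $m=1$. An \emph{extended} datum has $X=\Pring^\vee$, with $Y=\Pring^\vee$ in case a) and $Y=\Pring$ in case b), and $m$ such that
\begin{equation}\label{eq: even}
\tfrac r2(\b,\b),\ \tfrac12(\mu,\mu)\in\tfrac1m\Z\qquad\text{for }\b\in X,\ \mu\in Y.
\end{equation}
The groups $\B^e$ of \cite[\S10]{IS} arise from such data. In case c) the extended datum is the adjoint one.

\subsection{}
Let $\widetilde X=X\oplus\frac1m\Z\d$, where $\d$ pairs to zero with all roots and with $Y$. The double affine Weyl group is $\Wd=(\W\ltimes Y)\ltimes\widetilde X$. We write its lattice elements as $X_\b$ and $Y_\mu$. The element $X_{\d/m}$ is central, and
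\[
Y_\mu X_\b Y_\mu^{-1}=X_{\b-(\b,\mu)\d}.
\]
We have $\W\ltimes Y=\Omega\ltimes W$, where $\Omega$ is the stabilizer of the fundamental alcove. The group $\Omega$ permutes the simple roots. Put $S=\Omega\ltimes\widetilde X\leq\Wd$.

\begin{Def}
The double affine Artin group $\B$ is generated by the group $S$ and elements $T_0,\dots,T_n$, subject to the braid relations of $W$ and, for $\omega\in\Omega$ and $\b\in\widetilde X$, to
\begin{equation}\label{eq: relations}
\begin{aligned}
\omega T_i\omega^{-1}&=T_j &&\text{if }\omega(\a_i)=\a_j,\\
T_iX_\b&=X_\b T_i &&\text{if }(\b,\a_i)=0,\\
T_iX_\b T_i&=X_{s_i(\b)} &&\text{if }(\b,\a_i)=-1.
\end{aligned}
\end{equation}
\end{Def}

There is a surjection $\B\to\Wd$ that sends $T_i$ to $s_i$ and is the identity on $S$, so $S$ is a subgroup of both groups. For $w\in W$, let $T_w$ be the product of the $T_i$ along a reduced expression. The \emph{finite Artin group} is $\<T_1,\dots,T_n\>$. The \emph{central part} of $\B$ is the subgroup of $S$ generated by $X_{\d/m}$ and the $\W$-invariant elements of $X$ and $Y$.

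\section{The topological description}\label{sec: topology}

\subsection{}
Let $G$ be the vector space $V_X\oplus V_Y\oplus\RR$ with the Heisenberg multiplication
\[
(x,y,t)(x',y',t')=\bigl(x+x',\ y+y',\ t+t'+\tfrac12(x,y')-\tfrac12(x',y)\bigr).
\]
The elements $X_{\b+k\d}=(\b,0,k)$ and $Y_\mu=(0,\mu,0)$ generate the subgroup
\[
L=\{(\b,\mu,t)\mid \b\in X,\ \mu\in Y,\ t\in\tfrac12(\b,\mu)+\tfrac1m\Z\},
\]
and $\Wd=\W\ltimes L$. This group acts faithfully on $G$ by affine maps: $L$ acts by left multiplication, and $w(x,y,t)=(wx,wy,t)$ for $w\in\W$.

For $\a\in R$ define $z_\a(x,y,t)=(x,\a)+\sqrt{-1}\,\a(y)$. For $w\in\W\ltimes Y$ and $\b\in\widetilde X$ we have
\begin{equation}\label{eq: equivariance}
z_{w(\a)}(wg)=z_\a(g),\qquad z_\a(X_\b g)=z_\a(g)+(\b,\a).
\end{equation}
The \emph{mirrors} $\{z_\a=k\}$, for $\a\in R$ and $k\in\Z$, therefore form a $\Wd$-stable, locally finite family of affine subspaces of codimension two. Let $E\subset G$ be their complement, and let $\widehat E$ be its universal cover.

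\subsection{}
For each open face $F$ of the alcove decomposition of $V_Y$, consider the connected components of $\{(x,y,t)\in E\mid y\in F\}$. They are convex, since the only condition on $(x,t)$ is that $(x,\a)\notin\Z$ for the roots $\a$ vanishing on $F$. The components of codimension $0$, $1$, $2$ will be called \emph{chambers}, \emph{doors}, \emph{corners}.

Paths can be moved off the components of codimension at least two, and homotopies off those of codimension at least three. Hence a homotopy class of paths between two chambers is the same as a sequence of successively crossed doors, up to inserting and deleting two kinds of subsequences: a door crossed twice in a row, and a circuit around a corner.

Let $C$ be the chamber over the fundamental alcove. Its stabilizer in $\Wd$ is $S$. For $\eps=\pm1$, let $D_i^\eps$ be the door of $C$ on which $\a_i(y)=0$ and $0<\eps(x,\a_i)<1$. Then $s_iD_i^\eps=D_i^{-\eps}$. We record three properties.

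\begin{Lm}\label{lm: doors}
With the notation above:
\begin{enumerate}[label={\roman*)}]
\item Every door of $C$ is an $S$-translate of some $D_i^\eps$. The relations \eqref{eq: relations} are equivalent to
\begin{equation}\label{eq: door}
\sigma T_i^\eps=T_j^\eta\sigma'\quad\text{whenever }\sigma\in S\text{ and }\sigma D_i^\eps=D_j^\eta,
\end{equation}
where $\sigma'=s_j\sigma s_i\in S$.
\item Let $J\subsetneq\{0,\dots,n\}$, let $R_J$ be the finite root system with basis $\{\a_j\}_{j\in J}$, and fix $x$ with $0<(x,\a)<1$ for all $\a\in R_J^+$. When $y$ follows the gallery of a reduced word $s_{i_1}s_{i_2}\cdots$ with indices in $J$, the point $(x,y,t)$ crosses the doors $D_{i_1}^+,\ s_{i_1}D_{i_2}^+,\ s_{i_1}s_{i_2}D_{i_3}^+,\dots$
\item Every corner is a $\Wd$-translate of a corner $\Sigma_{ij}$ of $C$ on which $\a_i(y)=\a_j(y)=0$ and $x$ is as in ii) for $J=\{i,j\}$.
\end{enumerate}
\end{Lm}

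\begin{proof}
i) The first claim holds because $X_{\a_i^\vee}$ adds $2$ to $(x,\a_i)$. For $\sigma=\omega X_\b$, the condition in \eqref{eq: door} says that $\omega(\a_i)=\a_j$ and $(\b,\a_i)=(\eta-\eps)/2$, and then $\sigma'=\omega X_{s_i(\b)}$. Taking $\b=0$ gives the first relation in \eqref{eq: relations}. What remains is $X_\b T_i^\eps=T_i^\eta X_{s_i(\b)}$. This is the second relation if $\eps=\eta$, and the third, for $\b$ or $s_i(\b)$, otherwise.

ii) The roots $s_{i_1}\cdots s_{i_{k-1}}(\a_{i_k})$ belong to $R_J^+$, so the claim follows from \eqref{eq: equivariance}.

iii) Using $W$, we may assume that $y$ lies in the face $\a_i=\a_j=0$ of the fundamental alcove. The corners over this face correspond to the alcoves of the arrangement $(x,\a)\in\Z$, $\a\in R_J$. The group $\<s_i,s_j,X_{\a_i^\vee},X_{\a_j^\vee}\>$ fixes $y$ and acts on $x$ as the affine Weyl group of that arrangement, hence transitively on its alcoves.
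\end{proof}

\subsection{}
Let $\Pi$ be the group of all homeomorphisms of $\widehat E$ that cover elements of $\Wd$. Fix a lift $\widehat C$ of $C$. An element of $\Pi$ is then a pair $(w,p)$, with $w\in\Wd$ and $p$ a homotopy class of paths from $C$ to $wC$. The product is $(w,p)(w',p')=(ww',\,p\cdot wp')$.

\begin{Prop}\label{prop: presentation}
There is an isomorphism $\phi:\B\to\Pi$ such that $\phi(T_i)=(s_i,D_i^+)$ and, for $\sigma\in S$, $\phi(\sigma)$ is the lift of $\sigma$ that preserves $\widehat C$.
\end{Prop}

\begin{proof}
The inverse of $(s_i,D_i^+)$ is $(s_i,D_i^-)$, so both sides of \eqref{eq: door} are sent to $(\sigma s_i,D_j^\eta)$. By Lemma \ref{lm: doors}ii), the two sides of a braid relation are sent to the two ways of passing from $C$ to the opposite chamber around $\Sigma_{ij}$. Hence $\phi$ is well defined. It is surjective by induction on the number of doors: if the first door of a path is $\sigma D_i^\eps$, left multiplication by $\phi(\sigma T_i^\eps)^{-1}$ removes it.

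To construct a left inverse, let $\B$ act on $E$ through $\Wd$, and regard a coset $hS\in\B/S$ as lying over the chamber $hC$. Given a door $D$ of this chamber, choose the representative $h$ so that $D=hD_i^\eps$, and declare that crossing $D$ leads to $hT_i^\eps S$. By \eqref{eq: door}, the result does not depend on the choices. This rule commutes with left multiplication by $\B$.

Since $D=hT_i^\eps D_i^{-\eps}$, crossing $D$ a second time leads back to $hS$. In particular each crossing is a bijection between the cosets over two adjacent chambers. To see that the circuit around a corner $w\Sigma_{ij}$ acts trivially, we may therefore start at the chamber $wC$. Every coset over $wC$ has a representative $h$ that maps to $w$. By Lemma \ref{lm: doors}ii), the two ways around the corner lead from $hS$ to $hT_iT_j\cdots S$ and $hT_jT_i\cdots S$. These cosets are equal by the braid relation.

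Thus, for $(w,p)\in\Pi$, following $p$ from the coset $S$ leads to a well defined coset over $wC$. Let $\psi(w,p)$ be its unique element that maps to $w$. The map $\psi$ is a morphism because the rule commutes with left multiplication, and $\psi\phi$ is the identity on generators.
\end{proof}

From now on we identify $\B$ with $\Pi$. The kernel of $\B\to\Wd$ is $\pi_1(E)$.

\begin{Rem}
For adjoint data, \cite[\S3]{IS} defines $\B$ as the fundamental group of van der Lek's regular orbit space. The two definitions agree. Indeed, $G$ acts on the complex space $\mathfrak h^*$ by the formulas for the action of $L$, taken with real arguments. The map $(g,\tau,u)\mapsto g(\tau\Lambda_0+\sqrt{-1}\,u\d)$ identifies $E\times\{\operatorname{Im}\tau>0\}\times\RR$ equivariantly with van der Lek's hyperplane complement; compare \cite[Proposition 3.3]{IR2}.
\end{Rem}

\section{Automorphisms}\label{sec: auto}

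\subsection{}
Let $\gamma\in\SL(2,\RR)$ act linearly on $G$ by
\[
(x_s,y_s)\mapsto(ax_s+by_s,\ cx_s+dy_s),
\]
fixing the remaining coordinates. This action commutes with $\W$. It preserves the form $(x,y')-(x',y)$, so it is by group automorphisms. We define
\[
K=\{\gamma\in\Gamma\mid\gamma L=L\}.
\]
The group $K$ normalizes $\Wd$.

\begin{Lm}\label{lm: linear}
The group $\Gamma$ permutes the mirrors. The group $K$ contains $\Gamma(2N)$, and it equals $\Gamma$ for adjoint and extended data.
\end{Lm}

\begin{proof}
Identify $\Co$ with $\RR^2$. For $\a\in\Rring$ we have $z_\a(\gamma g)=\gamma z_\a(g)$. By \S\ref{sec: roots}, the mirrors are the sets $\{z_\a=p\}$ with $\a\in\Rring$ and $p\in\Lambda_\a$, where
\[
\Lambda_\a=\begin{cases}
\Z\times r\Z&\text{for long $\a$ in case b)},\\
\Z^2\setminus\bigl((1,1)+2\Z^2\bigr)&\text{for long $\a$ in case c)},\\
\Z^2&\text{otherwise}.
\end{cases}
\]
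Each of these sets is stable under $\Gamma$.

Let $\gamma\in\Gamma(2N)$ and $l=(\b,\mu,t)\in L$. Since $\b_s,\mu_s\in P$, we have $\gamma(l)=(\b+2\b',\mu+2\mu',t)$ with $\b',\mu'\in M$. Then
\begin{equation}\label{eq: level}
\gamma(l)\,l^{-1}=\bigl(2\b',\ 2\mu',\ (\b,\mu')-(\b',\mu)\bigr).
\end{equation}
By \eqref{eq: MP} this element lies in $L$, and even in the subgroup attached to the adjoint datum. Hence $\Gamma(2N)\leq K$.

If $V_X=V_Y=V$, expanding $\frac12(a\b+b\mu,c\b+d\mu)-\frac12(\b,\mu)$ shows that $\gamma L\subseteq L$ as soon as
\[
bY\subseteq X,\qquad cX\subseteq Y,\qquad \tfrac{ac}2(\b,\b)+bc(\b,\mu)+\tfrac{bd}2(\mu,\mu)\in\tfrac1m\Z
\]
for all $\b\in X$, $\mu\in Y$. In cases a) and b), the adjoint and the extended data satisfy $rX\subseteq Y\subseteq X$ and \eqref{eq: even}, and $r$ divides $c$. In case c) we have $X=Y=\Z^n$, and $ac$, $bd$ are even.
\end{proof}

\subsection{}
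The next statement is the heart of the proof. Let $\zeta$ be the class of the full clockwise rotation. It generates the kernel of $\widetilde\Gamma\to\Gamma$.

\begin{Prop}\label{prop: lift}
The action of $\Gamma$ on $E$ is covered by an action of $\widetilde\Gamma$ on $\widehat E$. This action commutes with the finite Artin group and with the central part of $\B$, and $\zeta$ acts as $T_{w_\circ}^2$.
\end{Prop}

\begin{proof}
We use the following standard fact. An action of a simply connected Lie group on a manifold lifts to the universal cover. If the action commutes with a homeomorphism, the lifted action commutes with each lift of that homeomorphism, because the commutator is a deck transformation that varies continuously.

Let $E_0\subset G$ be the complement of the mirrors through the origin, namely the sets $\{z_\a=0\}$ with $\a\in\Rring$. The whole group $\SL(2,\RR)$ acts on $E_0$. Hence $\widetilde\Gamma$ acts on the universal cover $\widehat E_0$, and it commutes with the group $\Pi_0$ of lifts of $\W$. Consider the open set
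\[
U=\{g\in G\mid \text{the segment $(0,g]$ lies in $E$}\}\subseteq E.
\]
It is stable under $\Gamma$ and $\W$, since they act linearly and preserve $E$. Let $O$ be a closed ball about the origin that meets only the mirrors through the origin. Both $U$ and $E_0$ retract radially onto $O\cap E$. Therefore the preimage $\widehat U$ of $U$ in $\widehat E_0$ is connected and simply connected, and it is stable under $\widetilde\Gamma\times\Pi_0$.

Fix a very small strictly dominant $\rho\in V$ with $w_\circ\rho=-\rho$, and put $e=(0,\rho,0)\in C$. Lift the inclusion $U\subseteq E$ to a map $j:\widehat U\to\widehat E$ whose image contains the point of $\widehat C$ over $e$. Each $f\in\widetilde\Gamma\times\Pi_0$ induces a homeomorphism of $E$, and this homeomorphism has exactly one lift $\hat f$ such that
\[
\hat f\circ j=j\circ f.
\]
By uniqueness, $f\mapsto\hat f$ is an action of $\widetilde\Gamma\times\Pi_0$ on $\widehat E$. Its restriction to $\widetilde\Gamma$ is the required action.

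For $w\in\W$, Lemma \ref{lm: doors}ii) shows that $T_w$ is represented by the following path in $O$ starting at $e$: move $x$ from $0$ to $\rho$, move $y$ from $\rho$ to $w\rho$ along a minimal gallery, and move $x$ back to $0$. Thus $T_w$ comes from $\Pi_0$, and it commutes with $\widetilde\Gamma$.

The element $\zeta$ acts as the deck transformation of the loop
\begin{equation}\label{eq: loop}
\theta\mapsto(\rho\sin\theta,\ \rho\cos\theta,\ 0),\qquad 0\leq\theta\leq2\pi.
\end{equation}
The first half of this loop is linearly homotopic in $E$ to the path for $T_{w_\circ}$, because $x$ is strictly dominant at the interior points of both. The second half is the image of the first under $w_\circ$. Hence $\zeta$ acts as $T_{w_\circ}^2$.

Finally, the central part of $\B$ lies in the simply connected subgroup $\{x_s=y_s=0\}$ of $G$. This subgroup preserves $E$ and $C$ and commutes with $\Gamma$. Its lifted action therefore preserves $\widehat C$ and commutes with $\widetilde\Gamma$.
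\end{proof}

\subsection{}
We can now prove the first main result.

\begin{proof}[Proof of Theorem \ref{main1}]
The group $K$ normalizes $\Wd$, and $\B$ consists of all lifts of $\Wd$. Hence $\widetilde K$ acts on $\B$ by conjugation. By Proposition \ref{prop: lift} it fixes the finite Artin group and the central part, and $\zeta$ acts by an inner automorphism. We obtain a morphism $K\to\Out(\B)$. The assertions about the size of $K$ are contained in Lemma \ref{lm: linear}.

Suppose that $\gamma$ is in the kernel of $K\to\Out(\B)$. Then $\gamma$ induces an inner automorphism of $\Wd/\<X_{\d/m}\>=\W\ltimes(X\oplus Y)$, so that
\begin{equation}\label{eq: inner}
\gamma\text{ acts on $X\oplus Y$ as an element }w\in\W.
\end{equation}
Evaluating on $(v,0)$ and $(0,v)$ for $v\in M$ gives $b=c=0$ and $w=a=d=\pm1$ on $V$. Thus either $\gamma=I_2$, or $\gamma=-I_2$ and $w_\circ=-1$. Conversely, if $w_\circ=-1$ on $V$, then $-I_2$ and $w_\circ$ are the same transformation of $E$, and every lift of $-I_2$ belongs to $\B$. This proves ii).

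An element of $\widetilde K$ that acts trivially on $\B$ acts trivially on $X\oplus Y$, so it is a power $\zeta^k$. The $k$-th power of the loop \eqref{eq: loop} is then central in $\pi_1(E)$. Fix $\a\in\Rring$. The map $z_\a:E\to\Co\setminus\Lambda_\a$ is surjective on fundamental groups, because $E$ is obtained from the product of $\Co\setminus\Lambda_\a$ and a vector space by removing mirrors, which have codimension two. It sends \eqref{eq: loop} to a small circle around the puncture $0$. The nonabelian free group $\pi_1(\Co\setminus\Lambda_\a)$ has trivial center and no torsion, so $k=0$. This proves i).
\end{proof}

\begin{Rem}
Semisimple data are also described in \cite{IS} as subgroups lying between the adjoint and the extended Artin group. The theorem holds for every such subgroup. Indeed, $E$ does not depend on the lattices, so the subgroup consists of all lifts of $\W\ltimes L'$, for some $L'$ between the adjoint and the extended $L$. By \eqref{eq: level} the stabilizer of $L'$ in $\Gamma$ contains $\Gamma(2N)$, and the proof above applies to this stabilizer without change.
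\end{Rem}

\begin{Rem}
We have $w_\circ\neq-1$ exactly in types $A_n$ ($n\geq2$), $D_{2n+1}$ and $E_6$. The kernel in ii) differs in two places from the case-by-case statements in \S6 of the October 2017 version of \cite{IS}. There, $D_{2n}$ and $D_{2n+1}$ are interchanged. Also, the outer action of $\Gamma_1(2)$ in case b) is stated to be injective, although the computation of $(\mathfrak{ab})^2$ in that section shows that $-I_2$ acts by an inner automorphism.
\end{Rem}

\begin{Exp}
Explicit formulas can be read off from the doors. Take adjoint data in case a) or b), and lift the shear $x\mapsto x+y$ along its one-parameter group. The lift preserves $\widehat C$ and fixes each $X_\b$. On the wall $\a_0(y)=0$ the shear lowers $(x,\a_0)$ by $1$, so it sends $D_0^+$ to $D_0^-$, and it conjugates $s_0$ to $s_0X_{\a_0^\vee}$. Therefore $T_0\mapsto T_0^{-1}X_{\a_0^\vee}$. This is the automorphism $\mathfrak a$ of \cite[\S6]{IS}.
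\end{Exp}

\section{Hecke algebras}\label{sec: hecke}

\subsection{}
Let $\mathcal M$ be the set of conjugacy classes in $\B$ of the elements $T_i$ and $X_{\a_i^\vee}T_i^{-1}$, $0\leq i\leq n$. Let $\Bbbk$ be a field containing $\mathbb Q(q^{1/m})$. Let $A$ be the Laurent polynomial ring over $\Bbbk$ in variables $t_\kappa^{1/2}$, $\kappa\in\mathcal M$, and let $\F$ be its field of fractions.

\begin{Def}
Let $\bH_A$ be the quotient of the group algebra $A\B$ by the relations
\[
X_{\d/m}=q^{-1/m},\qquad T-T^{-1}=t_\kappa^{1/2}-t_\kappa^{-1/2}\quad\text{for }T\in\kappa\in\mathcal M.
\]
The generic double affine Hecke algebra is $\bH=\F\otimes_A\bH_A$.
\end{Def}

This is the algebra of \cite[\S11]{IS}, written in the Bernstein generators. By $\Out(\bH)$ we mean the group of ring automorphisms modulo conjugations by units. We use the Poincar\'e--Birkhoff--Witt theorem in the following form (\cite{Hai}; see also \cite[\S\S6--7]{BGR}).

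\begin{Thm}\label{thm: pbw}
The elements $X_\b\,\omega\,T_w$, with $\b\in X$, $\omega\in\Omega$, $w\in W$, form an $A$-basis of $\bH_A$.
\end{Thm}

\subsection{}
The classes in $\mathcal M$ have a geometric description that makes their invariance visible.

\begin{Lm}\label{lm: meridians}
The group $\widetilde K$ permutes $\mathcal M$, and the preimage of $\Gamma(2N)$ acts trivially on $\mathcal M$.
\end{Lm}

\begin{proof}
The mirror $H=\{z_\a=k\}$ is the fixed set of the involution $s_H=X_{k\a^\vee}s_\a$. No other nontrivial element of $\Wd$ fixes $H$ pointwise. Indeed, $L$ acts freely on $G$, so the pointwise stabilizer of $H$ embeds in the subgroup of $\W$ that fixes $\a^\perp$. It follows that $\gamma s_H\gamma^{-1}=s_{\gamma H}$ for $\gamma\in K$.

Near a point that lies on $H$ and on no other mirror, take a small path from a point $g$ to $s_Hg$ along which $\arg(z_\a-k)$ decreases by $\pi$. Lift the path to $\widehat E$. The lift of $s_H$ that sends its initial point to its end point is called a \emph{meridian} of $H$. The other mirrors meet $H$ in codimension two, so they do not disconnect it. Hence all meridians of $H$ are conjugate under $\pi_1(E)$.

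By Proposition \ref{prop: presentation}, $T_i$ is a meridian of $\{z_{\a_i}=0\}$. The element $X_{\a_i^\vee}T_i^{-1}$ crosses the door $1<z_{\a_i}<2$, so it is a meridian of $\{z_{\a_i}=1\}$. By \eqref{eq: equivariance}, every mirror is a $\Wd$-translate of one of these. Thus $\mathcal M$ is the set of conjugacy classes of meridians.

An element $\gamma\in K$ acts on each coordinate $z_\a$, $\a\in\Rring$, by an orientation preserving linear map. Its lifts therefore conjugate the meridians of $H$ to those of $\gamma H$. If $\gamma\in\Gamma(2N)$, it sends $\{z_\a=p\}$ to $\{z_\a=p'\}$ with $p'-p\in2N\Z^2$. Since $N\a^\vee\in M\subseteq X\cap Y$, these two mirrors are in the same $L$-orbit, and their meridians are conjugate.
\end{proof}

\subsection{}
Faithfulness will follow by specializing the parameters. Below, the image of a basis element in $\W$ is taken under $\B\to\Wd\to\W$.

\begin{Lm}\label{lm: support}
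Let $\tilde\gamma\in\widetilde K$ lie over $\gamma$, and let $0\neq u\in\bH$ satisfy $uh=\tilde\gamma(h)u$ for all $h\in\B$. Then $\gamma$ acts on $X\oplus Y$ as the image in $\W$ of some basis element that occurs in $u$.
\end{Lm}

\begin{proof}
Let $I$ be the finite set of basis elements that occur in $u$. By Theorem \ref{thm: pbw}, the hypothesis is a system of linear equations with coefficients in $A$ for the coordinates indexed by $I$. Its rank is less than $|I|$, and this remains true after setting all $t_\kappa^{1/2}=1$. We obtain a nonzero element $\bar u$ of $\Bbbk\Wd/(X_{\d/m}-q^{-1/m})$, in the span of the images of $I$, such that $\gamma(l)\,\bar u\,l^{-1}=\bar u$ for all $l\in L$.

This algebra is graded by $\W\ltimes(X\oplus Y)$. If the degree $\nu w$ occurs in $\bar u$, with $\nu\in X\oplus Y$ and $w\in\W$, then so does $(\nu+\gamma\lambda-w\lambda)w$ for every $\lambda\in X\oplus Y$. Only finitely many degrees occur, so $\gamma=w$ on $X\oplus Y$.
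\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The group $\widetilde K$ fixes $X_{\d/m}$. By Lemma \ref{lm: meridians} it acts on $\bH$, permuting the parameters as stated. Inner automorphisms of $\B$ remain inner on $\bH$. Conversely, if $\tilde\gamma$ acts as conjugation by a unit of $\bH$, then Lemma \ref{lm: support} gives \eqref{eq: inner}. Hence $K\to\Out(\bH)$ and $K\to\Out(\B)$ have the same kernel.

Suppose that $\tilde\gamma$ acts trivially. Lemma \ref{lm: support} for $u=1$ gives $\gamma=I_2$, so $\tilde\gamma=\zeta^k$ and $T_{w_\circ}^{2k}$ is central in $\bH$. This element belongs to the finite Hecke algebra, which has the basis $T_w$, $w\in\W$. Subtracting its constant term leaves a central element in which only the $T_w$ with $w\neq1$ occur. By Lemma \ref{lm: support} the difference is zero, so $T_{w_\circ}^{2k}$ is a scalar.

Let $t_i$ be the parameter of $T_i$. The characters $T_i\mapsto t_i^{1/2}$ and $T_i\mapsto-t_i^{-1/2}$ of the finite Hecke algebra send $T_{w_\circ}^{2k}$ to $\mathbf t^k$ and $\mathbf t^{-k}$, where $\mathbf t$ is a nonconstant monomial. These values must agree, so $k=0$.
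\end{proof}

\end{document}
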